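\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\JJ}{\mathfrak{J}}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{\large\textbf{Semihereditary crossed-product orders\\ under arbitrary ramification}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a valuation ring of any rank, $S$ its integral closure in a finite Galois extension with group $G$, and $f$ a normalized two-cocycle on $G$ whose values are non-zero elements of $S$, not necessarily units. We determine when the order $A_f=\bigoplus_{\sigma\in G}Sx_\sigma$ is semihereditary, with no hypothesis on ramification, defect or residue fields. It is always necessary that no value of $f$ lie in the square of a maximal ideal of $S$. The remaining condition involves only the elementary abelian subgroups of one ramification group. In odd residue characteristic $p$ it says that certain differentials $d(x_\sigma^p)$ are linearly independent; for $p=2$ it is an explicit test of Eisenstein type. Two questions of Kauta are settled as a consequence.
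\end{abstract}

\section{Introduction}

This paper is about the homological behaviour of crossed-product orders over valuation rings. For a ring $R$ we write $J(R)$ for the Jacobson radical, $U(R)$ for the unit group, and $R^{\#}$ for $R\setminus\{0\}$. We call $R$ \textit{semihereditary} when all its finitely generated left ideals and right ideals are projective.

Throughout, $V\neq F$ is a valuation ring of a field $F$, the extension $K/F$ is finite Galois with group $G$, and $S$ is the integral closure of $V$ in $K$. Thus $S$ is a semilocal B\'ezout domain, $K=FS$, and $G$ permutes the maximal ideals of $S$ transitively. A normalized two-cocycle $f:G\times G\to S^{\#}$ defines a $V$-order
$$A_f=\bigoplus_{\sigma\in G}Sx_\sigma,\qquad x_\sigma s=\sigma(s)x_\sigma,\qquad x_\sigma x_\tau=f(\sigma,\tau)x_{\sigma\tau},$$
in the central simple algebra $\Sigma_f=\bigoplus_\sigma Kx_\sigma$. Put $H=\{\sigma\in G\mid f(\sigma,\sigma^{-1})\in U(S)\}$. The cocycle is unit-valued exactly when $H=G$. We make \textit{no} assumption on $K/F$; in particular $S$ need not be finitely generated over $V$.

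For a maximal ideal $M$ of $S$, let $O=S_M$, $\m=J(O)$, $k=O/\m$ and $p=\operatorname{char}k$. Let $D_M\supseteq T\supseteq P$ be the decomposition, inertia and ramification groups of $M$. Recall from \cite{E} that
$$P=\{\sigma\in G\mid \sigma(y)/y\in1+\m\text{ for all }y\in K^{\#}\}$$
is the unique Sylow $p$-subgroup of $T$, and is trivial if $p=0$. The extension is tamely ramified and defectless if and only if $P=1$. We set
$$H_M=\{\sigma\in D_M\mid f(\sigma,\sigma^{-1})\notin M\},\qquad Q=P\cap H_M,$$
and let $Z$ be the group of central elements of $Q$ of order dividing $p$. For $\sigma\in Q$ with $\sigma^p=1$, let
$$a_\sigma=x_\sigma^p=f(\sigma,\sigma)f(\sigma^2,\sigma)\cdots f(\sigma^{p-1},\sigma)\in U(O).$$
If $E\subseteq Q$ is elementary abelian of order $p^r$, define $\delta(E)\geq0$ by
$$[k^p(\bar a_\sigma:\sigma\in E):k^p]=p^{\,r-\delta(E)},$$
where bars denote residues. The trivial group has $\delta=0$, also when $p=0$.

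The case where $V$ is a discrete valuation ring (DVR) and $H=G$ is classical. Williamson \cite{W1} showed that tame ramification makes $A_f$ hereditary, and Harada \cite{Ha} proved the converse for perfect residue fields; see also \cite{W2}. Braun, Ginosar and Levy \cite{BGL} showed that, for separable residue extensions, $A_f$ is hereditary if and only if $A_f/J(S)A_f$ is semisimple. The latter property had been characterized by Aljadeff and Robinson \cite{AR}; see \cite{G} for an account. The paper \cite{BGL} also has results without the separability hypothesis. We have not been able to compare these with ours in detail, so there may be some overlap in this classical case.

Cocycles with non-unit values were introduced into the subject by Haile \cite{H}. Their theory has centred on the condition
\begin{equation}\tag{$*$}
f(\sigma,\tau)\notin N^2\quad\text{for all }\sigma,\tau\in G\text{ and all maximal ideals }N\text{ of }S.
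\end{equation}
Kauta proved that $(*)$ characterizes semihereditary $A_f$ when $T=1$, first for a DVR \cite{K1} and then in arbitrary rank \cite{K2}. Wilson \cite{Wi} treated tamely ramified DVRs. The most general results we know are in Kauta's later paper \cite{K3}, which settles the case $P=1$. For arbitrary $K/F$ it shows that, when $J(V)$ is not principal, $A_f$ is semihereditary if and only if $J(A_f)=J(V)A_f$. When $J(V)$ is principal and $P\neq1$, even the necessity of $(*)$ for semihereditary orders is left open there; see \cite[Corollary 2.9 and Remark 2.11]{K3}.

Our aim is a criterion valid for every $V$, $K/F$ and $f$. Fix any one maximal ideal $M$. Theorem~\ref{main} states that $A_f$ is semihereditary if and only if $(*)$ holds and either
\begin{enumerate}
\item[(I)] $\delta(Z)=0$, or
\item[(II)] $J(V)$ is principal, $H=G$, $\delta(Z)=1$, $\delta(E)\leq1$ for all elementary abelian $E\subseteq P$, and one explicit element $\theta(Z)$ of $O$ lies outside $\m^{p+1}$.
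\end{enumerate}
For $p\neq2$ the two alternatives merge into one: the differentials $da_\sigma$, with $\sigma$ running over a basis of any elementary abelian subgroup of $Q$, must be linearly independent (Theorem~\ref{diff}). This form of the criterion is false for $p=2$. We also confirm a conjecture from \cite{K3} on subgroups, and show that the example asked for in \cite[Remark 2.11]{K3} does not exist.

The arguments of \cite{K2,K3} rest on knowing that $J(A_f)$ is the graded radical of $A_f$. In case (II) it is not. We therefore prove $(*)$ without reference to the radical, and then show that a semihereditary order can have a non-graded radical only if $H=G$ and $J(V)$ is principal. That case is reduced to elementary abelian groups by Chouinard's theorem \cite{C}, an idea brought to crossed products by Aljadeff and Ginosar \cite{AG}, and is then settled by a computation of lengths.

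\section{Preliminaries}

We abbreviate $A=A_f$, $J=J(S)$ and $\bar A=A/JA$. The ideal $JA=AJ$ lies in $J(A)$ by Nakayama's lemma, and $\bar A$ is Artinian. The value group of $V$ has finite index in that of $O$. Hence $J(V)$ is principal if and only if $\m$ is principal, that is, if and only if $\m\neq\m^2$. Also $M^2=\m^2\cap S$.

A \textit{lattice} is an $A$-module that is free of finite rank over $S$. As $S$ is B\'ezout, finitely generated one-sided ideals of $A$ are lattices. The flatness criterion below is \cite[Lemma 2.1]{K3}; we give a proof because we need the statements about lattices too.

\begin{lemma}\label{lattice}
\begin{enumerate}
\item Let $I\subseteq J(A)$ be an ideal and $L$ a left lattice. If $\Tor_1^A(A/I,L)=0$ and $L/IL$ is projective over $A/I$, then $L$ is projective. The first hypothesis always holds for $I=JA$.
\item The following are equivalent: $A$ is semihereditary; all left lattices are projective; $J(A)$ is a flat right $A$-module. Left and right may be interchanged.
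\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take an exact sequence $0\to Y\to A^n\to L\to0$. It splits over $S$, so $Y$ is finitely generated over $S$ and $\Tor_1^A(\bar A,L)=0$. By hypothesis the sequence is split exact modulo $I$. Lift a retraction to an $A$-linear map $\rho:A^n\to Y$. By Nakayama's lemma $\rho|_Y$ is onto. A surjective endomorphism of a finitely generated module over the commutative ring $S$ is bijective, so $Y$ is a direct summand of $A^n$.

(2) Suppose $J(A)$ is right flat, so that $\Tor_2^A(A/J(A),-)=0$. A left lattice $L$ embeds in a free $A$-module: embed $F\otimes_VL$ in a free $\Sigma_f$-module and clear denominators. Hence $\Tor_1^A(A/J(A),L)=0$, and $L$ is projective by (1). Next, if all left lattices are projective, then $A$ is left semihereditary. It then has weak global dimension at most one, so $J(A)$ is flat on both sides. These implications and their mirror images prove (2).
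\end{proof}

The cocycle identity gives
\begin{equation}\label{cocycle}
f(\sigma,\sigma^{-1})=f(\sigma,\tau)\,\sigma\bigl(f(\sigma^{-1},\sigma\tau)\bigr)=\sigma\bigl(f(\sigma^{-1},\sigma)\bigr).
\end{equation}
An element $y=cx_\sigma$ with $c\in K^{\#}$ is called \textit{homogeneous} of degree $\sigma$. Its inverse is
\begin{equation}\label{inverse}
y^{-1}=\sigma^{-1}\bigl(cf(\sigma,\sigma^{-1})\bigr)^{-1}x_{\sigma^{-1}}.
\end{equation}
Call $y$ \textit{$M$-integral} if $c\in S_M$, and an \textit{$M$-unit} if moreover $y^{-1}$ is $\sigma^{-1}M$-integral. By \eqref{inverse}, $y$ is an $M$-unit if and only if $c\in U(S_M)$ and $f(\sigma,\sigma^{-1})\notin M$. We shall use the following rule:
\begin{quote}
If $y$ is $M$-integral of degree $\sigma$ and $y'$ is $\sigma^{-1}M$-integral, then $yy'$ is $M$-integral. It is an $M$-unit if and only if $y$ is an $M$-unit and $y'$ is a $\sigma^{-1}M$-unit.
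\end{quote}
The first assertion is clear. The second follows from it and the formulas $(yy')^{-1}=y'^{-1}y^{-1}$, $y^{-1}=y'(yy')^{-1}$ and $y'^{-1}=(yy')^{-1}y$.

In particular $H_M$ is a group, and $f$ maps $H_M\times H_M$ into $U(O)$. For a subgroup $X$ of $H_M$ put
$$C_X=\bigoplus_{\sigma\in X}Ox_\sigma,\qquad k*X=C_X/\m C_X.$$
Since $O$ is $X$-stable, it is the integral closure of $O\cap K^X$ in $K$. Thus $C_X$ is itself an order of the type $A_f$, and Lemma~\ref{lattice} applies to it.

Let $I_\sigma$ be the intersection of the maximal ideals of $S$ that do not contain $f(\sigma,\sigma^{-1})$, and set
$$\JJ=\bigoplus_\sigma I_\sigma x_\sigma.$$
This is the graded radical of $A$; see \cite[Proposition 3.1]{H} and \cite[Proposition 2.4]{K3}. The splitting in the next lemma is modelled on that of weak crossed products over fields \cite{HLS}.

\begin{lemma}\label{graded}
\begin{enumerate}
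\item $\JJ$ is an ideal, and $JA\subseteq\JJ\subseteq J(A)$.
\item The projection of $\bar A$ onto $\Lambda:=A/\JJ$ has a section which is a ring homomorphism.
\item $\Lambda$ is a product of full matrix rings over rings $(S/M)*H_M$, and each $(S/M)*H_M$ occurs up to isomorphism.
\item If $H\neq G$, then every maximal ideal of $S$ contains some $f(\sigma,\sigma^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $\JJ$ is spanned by the homogeneous elements of $A$ that are not $M$-units for any $M$. By the rule above it is an ideal, and $\JJ\cap S=J$. In a product of $|G|$ homogeneous elements of $\JJ$, some block of consecutive factors has degree $1$ and so lies in $J$. Hence $\JJ^{|G|}\subseteq JA$.

(2) Let $e_M$ be the primitive idempotent of $S/J$ belonging to $M$. Let $\Lambda'\subseteq\bar A$ be the sum of the spaces $(S/M)e_Mx_\sigma$ over the pairs for which $x_\sigma$ is an $M$-unit. By the rule, $\Lambda'$ is a subring, and $\bar A=\Lambda'\oplus\JJ/JA$.

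(3) We have $e_M\Lambda e_M=(S/M)*H_M$. If some $M$-unit $x_\sigma$ has $\sigma^{-1}M=N$, then multiplication by $e_Mx_\sigma$ is an isomorphism $e_N\Lambda\to e_M\Lambda$. Otherwise $e_M\Lambda e_N=0$. This gives the decomposition.

(4) Suppose every $x_\tau$ is an $M$-unit. By \eqref{cocycle}, so is every $x_\tau x_\sigma=f(\tau,\sigma)x_{\tau\sigma}$. Then $x_\sigma$ is a $\tau^{-1}M$-unit for all $\sigma$ and $\tau$, whence $H=G$.
\end{proof}

\begin{lemma}\label{total}
Condition $(*)$ holds if and only if, for every maximal ideal $M$ and every homogeneous $y$ of degree $\sigma$, either $y$ is $M$-integral or $y^{-1}$ is $\sigma^{-1}M$-integral. When it holds, the isomorphism class of the ring $k*Q$ does not depend on $M$.
\end{lemma}

\begin{proof}
By \eqref{inverse}, both alternatives fail for $y=cx_\sigma$ exactly when $c^{-1}$ and $cf(\sigma,\sigma^{-1})$ lie in $\m$. Such a $c$ exists if and only if $f(\sigma,\sigma^{-1})\in\m^2$. Now \eqref{cocycle} gives the first assertion.

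Assume $(*)$, let $n=|G|$, and let $y$ be homogeneous with degree in $D_M$. If $y$ is an $M$-unit, then $y^n\in U(O)$. Conversely, let $y^n\in U(O)$. One of $y$, $y^{-1}$ is $M$-integral, and then so is the other, because $y^{-1}=y^{n-1}y^{-n}$ and $y=(y^{-1})^{n-1}y^n$. Therefore $C_Q$ is spanned over $O$ by the homogeneous $y$ with degree in $P$ and $y^n\in U(O)$. By this description, conjugation by $x_\tau$ carries the rings $O$ and $C_Q$ belonging to $M$ onto those belonging to $\tau M$.
\end{proof}

The next two lemmas contain the semisimplicity criterion of \cite[Theorem 2]{AR}, in the form we need. They also use Chouinard's theorem \cite{C}: a module over the group algebra of a finite $p$-group, over a field of characteristic $p$, is projective if its restriction to every elementary abelian subgroup is projective.

\begin{lemma}\label{twisted}
Suppose $p>0$.
\begin{enumerate}
\item For every subgroup $X\subseteq Q$, the ring $k*X$ is local with commutative residue field.
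\item A finitely generated $k*Q$-module is projective if it is projective over $k*E$ for every elementary abelian $E$ with $Z\subseteq E\subseteq Q$.
\item If $E\subseteq Q$ is elementary abelian of order $p^r$ and $\delta=\delta(E)$, then
$$k*E\cong\ell[Y_1,\dots,Y_\delta]/(Y_1^p,\dots,Y_\delta^p)$$
for a field $\ell$ of degree $p^{r-\delta}$ over $k$. If $E'\subseteq E$, then $\delta(E')\leq\delta(E)$.
\item $k*Q$ is a field if and only if $\delta(Z)=0$. In that case $Q$ is abelian and $\delta(E)=0$ for all $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $Q$ acts trivially on $k$. The multiplicative group of an algebraic closure $k'$ of $k$ is uniquely $p$-divisible, so there are $\lambda_\sigma\in k'^{\#}$ with $\lambda_\sigma\lambda_\tau=\bar f(\sigma,\tau)\lambda_{\sigma\tau}$ for $\sigma,\tau\in Q$. The rule $x_\sigma\mapsto\lambda_\sigma\sigma$ defines isomorphisms $k'\otimes_k(k*X)\cong k'[X]$, compatible with inclusions of subgroups.

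(1) The homomorphism $x_\sigma\mapsto\lambda_\sigma$ maps $k*X$ onto the field $k(\lambda_\sigma:\sigma\in X)$. Its kernel lies in the augmentation ideal of $k'[X]$, so it is nilpotent.

(2) Projectivity can be tested after extending scalars to $k'$. Every elementary abelian $E$ lies in the elementary abelian group $EZ$. So Chouinard's theorem applies.

(3) The ring $k*E$ is commutative, since $k'[E]$ is. For a basis $\sigma_1,\dots,\sigma_r$ of $E$ it equals $k[X_1,\dots,X_r]/(X_i^p-\bar a_{\sigma_i})$. Its residue field $\ell=k(\lambda_{\sigma_1},\dots,\lambda_{\sigma_r})$ has degree $p^{r-\delta}$, since $\lambda_\sigma^p=\bar a_\sigma$. Number the basis so that the first $r-\delta$ of the $\bar a_{\sigma_i}$ are $p$-independent. Then $X_1,\dots,X_{r-\delta}$ generate a copy of $\ell$. Take the $Y_j$ to be the elements $X_i-b_i$ for $i>r-\delta$, where $b_i\in\ell$ and $b_i^p=\bar a_{\sigma_i}$. Finally, each further basis element multiplies $[\ell:k]$ by at most $p$, which gives the inequality.

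(4) If $k*Q$ is a field, so is each $k*E$, and then $\delta(E)=0$. Conversely, let $\delta(Z)=0$. The map $\sigma\mapsto\lambda_\sigma k^{\#}$ is a homomorphism into an abelian group, so $\lambda_\sigma\in k$ on $[Q,Q]$. If $Q$ were not abelian, $[Q,Q]\cap Z$ would contain an element $\sigma$ of order $p$. Then $\delta(\langle\sigma\rangle)=1$, contrary to (3). Hence $Q$ is abelian and $Z$ contains every elementary abelian subgroup. As $k*Z$ is a field, $k*Q$ is semisimple by (2), and so is a field by (1).
\end{proof}

If $p=0$, then $Q=1$ and $k*Q=k$, so (4) holds trivially.

\begin{lemma}\label{average}
\begin{enumerate}
\item If $k*Q$ is a field, then $k*H_M$ is semisimple. If $k*H_M$ is right hereditary, then $k*Q$ is a field.
\item Suppose $H=G$. A left $\bar A$-module $W$ is projective if $e_MW$ is projective over $k*P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Higman's averaging argument. Let $\Gamma$ be a subgroup of $D_M$. The group $\Gamma/(\Gamma\cap T)$ acts faithfully on $k$, and $[\Gamma\cap T:\Gamma\cap P]$ is invertible in $k$. So there is $c\in k$ with $\sum_{\sigma\in\Gamma/(\Gamma\cap P)}\sigma(c)=1$.

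For (2), take $\Gamma=D_M$ and regard $c$ as an element of $e_M(S/J)$. Then $c$ is $P$-invariant and $\sum_{\sigma\in G/P}\sigma(c)=1$ in $S/J$. Let $\varphi:W'\to W$ be an epimorphism of $\bar A$-modules, and let $s_0:e_MW\to e_MW'$ be a $k*P$-linear section. Define
$$s(w)=\sum_{\sigma\in G/P}x_\sigma s_0(cx_\sigma^{-1}w).$$
The map $w\mapsto s_0(cw)$ commutes with $S$ and with the $x_\tau$, $\tau\in P$. Hence the summands depend only on the cosets, and $s$ is $\bar A$-linear. Also $\varphi s(w)=\sum\sigma(c)w=w$. So $W$ is projective.

With $\Gamma=H_M$, the same formula, summed over $H_M/Q$, shows that a $k*H_M$-module is projective if it is projective over $k*Q$. This gives the first half of (1).

For the second half, put $R=k*Q$, $R'=k*H_M$ and $\mathfrak n=J(R)$. The ring $R'$ is free over $R$ on both sides, and $R$ is a bimodule direct summand of it. The right ideal $\mathfrak nR'\cong\mathfrak n\otimes_RR'$ is projective over $R'$, hence over $R$, and has $\mathfrak n$ as a direct summand. So $\mathfrak n$ is free over the local ring $R$. Since $\dim_k\mathfrak n<\dim_kR$, we get $\mathfrak n=0$.
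\end{proof}

\section{The Main Results}

We first show that $(*)$ is necessary in all cases. We then deal with the orders whose radical is graded, and afterwards with the remaining ones.

\begin{proposition}\label{necessary}
If $A_f$ is semihereditary, then $(*)$ holds.
\end{proposition}

\begin{proof}
Let $y$ be homogeneous of degree $\sigma$, let $M$ be a maximal ideal, and put $N=\sigma^{-1}M$. The lattice $L=A+Ay$ is projective, so the map $A^2\to L$, $(u,w)\mapsto u+wy$, has a section. Every $A$-linear map $L\to A$ is right multiplication by an element of $\Sigma_f$. Hence there are $\alpha,\beta\in\Sigma_f$ with
$$\alpha+\beta y=1,\qquad \alpha,\ y\alpha,\ \beta,\ y\beta\in A.$$
These conditions persist if we replace $\alpha$ and $\beta$ by their components of degrees $1$ and $\sigma^{-1}$. Then $\alpha\in S$. If $\alpha\notin N$, then $y=(y\alpha)\alpha^{-1}$ is $M$-integral. If $\alpha\in N$, then $\beta y\in S\setminus N$, and $y^{-1}=(\beta y)^{-1}\beta$ is $N$-integral. Now apply Lemma~\ref{total}.
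\end{proof}

The chain of modules in the next proof is a variant of the totally ordered graphs in \cite{H}, \cite{Wi} and \cite[Proposition 2.10]{K3}.

\begin{proposition}\label{sufficient}
If $(*)$ holds, then $\JJ$ is a flat right $A$-module. If also $k*Q$ is a field for one maximal ideal $M$, then $J(A_f)=\JJ$ and $A_f$ is semihereditary.
\end{proposition}

\begin{proof}
Let $M$ be any maximal ideal. For $y$ homogeneous of degree $\sigma$, the right $A$-module
$$S_MyA=yS_{\sigma^{-1}M}A\cong S_{\sigma^{-1}M}\otimes_SA$$
is flat. Let $y'$ be homogeneous of degree $\sigma'$. By Lemma~\ref{total}, either $y^{-1}y'$ is $\sigma^{-1}M$-integral or $y'^{-1}y$ is $\sigma'^{-1}M$-integral. Accordingly, $S_My'A\subseteq S_MyA$ or the reverse inclusion holds. So $S_M\otimes_S\JJ$, being the sum of the $S_MyA$ over homogeneous $y\in\JJ$, is the union of a chain of flat modules, and is flat.

For any left $A$-module $W$, the group $\Tor_1^A(\JJ,W)$ is a left $S$-module, and we have just shown that all its localizations vanish. Thus $\JJ$ is flat.

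If $k*Q$ is a field for one $M$, it is a field for all $M$ by Lemma~\ref{total}. Then $\Lambda$ is semisimple by Lemmas~\ref{average}(1) and \ref{graded}(3). Hence $J(A)=\JJ$, and Lemma~\ref{lattice} applies.
\end{proof}

\begin{proposition}\label{weak}
Suppose that $H\neq G$, or that $J(V)$ is not principal. If $A_f$ is semihereditary, then $k*Q$ is a field for every $M$.
\end{proposition}

\begin{proof}
We claim that $J\subseteq\JJ^2$. If $J(V)$ is not principal, this follows from $J=J^2$. Suppose $H\neq G$, and let $M$ be a maximal ideal. By Lemma~\ref{graded}(4), some $f(\sigma,\sigma^{-1})$ lies in $M$. By Proposition~\ref{necessary} it is not in $\m^2$, so it generates $\m$. We have $I_\sigma\not\subseteq M$, and $\sigma(I_{\sigma^{-1}})\not\subseteq M$ by \eqref{cocycle}. Therefore the ideal
$$I_\sigma x_\sigma I_{\sigma^{-1}}x_{\sigma^{-1}}=I_\sigma\,\sigma(I_{\sigma^{-1}})f(\sigma,\sigma^{-1})\subseteq\JJ^2\cap S$$
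generates $\m$ in $S_M$. As $M$ was arbitrary, the claim follows.

Thus $A/\JJ^2$ is a quotient of $\bar A$. By Lemma~\ref{graded}(2), the projection $A/\JJ^2\to\Lambda$ has a section $s$ which is a ring homomorphism.

Put $R=J(A)$. It is right flat, so $R/R\JJ=R\otimes_A\Lambda$ is a flat right $\Lambda$-module. Since $\JJ^2\subseteq R\JJ$, we can form the composite
$$J(\Lambda)\xrightarrow{\ s\ }R/\JJ^2\longrightarrow R/R\JJ.$$
It is right $\Lambda$-linear, and it is a section of the projection $R/R\JJ\to R/\JJ=J(\Lambda)$. So $J(\Lambda)$ is flat, and the Artinian ring $\Lambda$ is hereditary. By Lemma~\ref{graded}(3) each $k*H_M$ is hereditary, and Lemma~\ref{average}(1) finishes the proof.
\end{proof}

We turn to unit-valued cocycles, for which $Q=P$. From here on $M$ is fixed.

\begin{proposition}\label{reduction}
Suppose $H=G$. The following are equivalent:
\begin{enumerate}
\item $A_f$ is semihereditary.
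\item $C_X$ is semihereditary for every subgroup $X\subseteq P$.
\item $C_E$ is semihereditary for every elementary abelian $E$ with $Z\subseteq E\subseteq P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2) (compare \cite[Lemma 2.2]{K3}). Let $B=\bigoplus_{\sigma\in X}Sx_\sigma$. Then $A$ is free over $B$ on both sides, and $B$ is a bimodule direct summand of $A$. If $I$ is a finitely generated left ideal of $B$, then $AI\cong A\otimes_BI$ is projective over $A$, hence over $B$, and it has $I$ as a direct summand. The same holds on the right, so $B$ is semihereditary. Each $s\in S\setminus M$ divides $\prod_{\sigma\in X}\sigma(s)$, which is $X$-invariant and lies outside $M$. So $C_X$ is a central localization of $B$, and is semihereditary too.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Let $L$ be a left $A$-lattice. Then $O\otimes_SL$ is a $C_P$-lattice, and it is projective over each $C_E$ in (3). Its reduction modulo $\m$ is $e_M(L/JL)$, which is therefore projective over each $k*E$. By Lemma~\ref{twisted}(2) it is projective over $k*P$; this is trivial when $p=0$. By Lemma~\ref{average}(2), $L/JL$ is projective over $\bar A$. By Lemma~\ref{lattice}, $L$ is projective and $A$ is semihereditary.
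\end{proof}

Let $E\subseteq Q$ be elementary abelian with $\delta(E)=1$. Take a basis $\sigma_1,\dots,\sigma_r$, write $a_i=a_{\sigma_i}$, and number the basis so that $\bar a_1,\dots,\bar a_{r-1}$ are $p$-independent. For $\alpha\in\{0,\dots,p-1\}^{r-1}$ put $a^\alpha=\prod_{i<r}a_i^{\alpha_i}$ and $x^\alpha=x_{\sigma_1}^{\alpha_1}\cdots x_{\sigma_{r-1}}^{\alpha_{r-1}}$. Choose $c_\alpha\in O$ with $a_r\equiv\sum_\alpha c_\alpha^pa^\alpha\pmod\m$, and define
\begin{equation}\label{theta}
z=x_{\sigma_r}-\sum_\alpha c_\alpha x^\alpha,\qquad z^p=\sum_{\rho\in E}t_\rho x_\rho,\qquad \theta(E)=\sum_{\rho\in E}t_\rho^{\,p}a_\rho\in O.
\end{equation}
By the proof of Lemma~\ref{twisted}(3), the image of $z$ in $k*E\cong\ell[Y]/(Y^p)$ may be taken to be $Y$. In particular all $t_\rho$ lie in $\m$. For $p=2$, writing $z=\sum_{\sigma\in E}b_\sigma x_\sigma$, we have
$$\theta(E)=\sum_{\rho\in E}f(\rho,\rho)\Bigl(\sum_{\sigma\in E}b_\sigma\,\sigma(b_{\sigma\rho})f(\sigma,\sigma\rho)\Bigr)^2 .$$

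\begin{proposition}\label{eisenstein}
Suppose $\m=\pi O$, and let $E\subseteq Q$ be elementary abelian. Then $C=C_E$ is semihereditary if $\delta(E)=0$, and is not if $\delta(E)\geq2$. If $\delta(E)=1$, the following are equivalent, for any choices made in \eqref{theta}:
\begin{enumerate}
\item $C$ is semihereditary.
\item $z^p\in\pi U(C)$.
\item $w^p\in\pi U(C)$ for some $w\in C$.
\item $\theta(E)\notin\m^{p+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $|E|=p^r$. We have $\pi C=C\pi\subseteq J(C)$ and $C/\pi C=k*E$, so $C$ is local. As right $O$-modules, $C/\pi C$ has length $p^r$ and $C/J(C)$ has length $p^{r-\delta(E)}$. Hence $J(C)$ is a right lattice of the same $O$-rank as $C$. By Lemma~\ref{lattice}, $C$ is semihereditary if and only if $J(C)$ is right projective. Since $C$ is local, this means that $J(C)=yC$ for some $y$ with zero right annihilator.

If $\delta(E)=0$ we may take $y=\pi$. If $\delta(E)\geq2$, the radical of $k*E$ is not principal, by Lemma~\ref{twisted}(3), so no $y$ exists.

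Let $\delta(E)=1$. Note that if $w\in C$ has zero right annihilator, then $C/w^pC$ has a filtration with $p$ factors, each isomorphic to $C/wC$.

(1)$\Rightarrow$(2). Write $z=yu$. Since $z\in J(C)\setminus J(C)^2$, the element $u$ is a unit. So $zC=J(C)$ and $z$ has zero right annihilator. Thus $C/z^pC$ has length $p\cdot p^{r-1}=p^r$. As $z^pC\subseteq\pi C$, the two right ideals are equal, which gives (2).

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). The element $w$ lies in $J(C)$ and has zero right annihilator. Since $C/w^pC=C/\pi C$ has length $p^r$, the module $C/wC$ has length $p^{r-1}$. Hence $wC=J(C)$.

(2)$\Leftrightarrow$(4). The element $\pi^{-1}z^p=\sum_\rho(t_\rho/\pi)x_\rho$ is a unit if and only if its image $\sum_\rho\overline{(t_\rho/\pi)}\lambda_\rho$ in the residue field is non-zero. The $p$-th power of this image is the residue of $\theta(E)/\pi^p$.
\end{proof}

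The preceding propositions combine into the following criterion.

\begin{theorem}\label{main}
Let $V$, $K/F$ and $f$ be arbitrary, and let $M$ be any one maximal ideal of $S$. Then $A_f$ is semihereditary if and only if $f(\sigma,\tau)\notin N^2$ for all $\sigma,\tau\in G$ and all maximal ideals $N$ of $S$, and one of the following holds:
\begin{enumerate}
\item[\textup{(I)}] $\delta(Z)=0$; equivalently, $k*Q$ is a field.
\item[\textup{(II)}] $J(V)$ is principal, $H=G$, $\delta(Z)=1$, $\delta(E)\leq1$ for every elementary abelian $E\subseteq P$, and $\theta(Z)\notin\m^{p+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two forms of (I) agree by Lemma~\ref{twisted}(4). Suppose $A_f$ is semihereditary. Then $(*)$ holds by Proposition~\ref{necessary}. If (I) fails, then $H=G$ and $J(V)$ is principal, by Proposition~\ref{weak}. Every $C_E$ is then semihereditary by Proposition~\ref{reduction}, and Proposition~\ref{eisenstein} yields (II).

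Conversely, $(*)$ and (I) suffice by Proposition~\ref{sufficient}. Assume (II), and let $\m=\pi O$. By Proposition~\ref{eisenstein} there is $z\in C_Z$ with $z^p\in\pi U(C_Z)$. Let $E$ be elementary abelian with $Z\subseteq E\subseteq P$. Then $\delta(E)=1$ by Lemma~\ref{twisted}(3), and $z^p\in\pi U(C_E)$. So $C_E$ is semihereditary by Proposition~\ref{eisenstein}, and $A_f$ is semihereditary by Proposition~\ref{reduction}.
\end{proof}

When $p\neq2$, the theorem takes the shape of the Jacobian criterion for the commutative algebras $O[X_1,\dots,X_r]/(X_i^p-a_i)$, although the rings $C_E$ are not commutative. Put $\mathfrak a=\m^2$ if $H=G$, and $\mathfrak a=\m$ otherwise. Define a $k$-vector space of K\"ahler differentials by
$$\Omega=\Omega_{(O/\mathfrak a)/\mathbb Z}\otimes_Ok.$$

\begin{theorem}\label{diff}
Suppose $p\neq2$. Then $A_f$ is semihereditary if and only if $(*)$ holds and, for every elementary abelian $E\subseteq Q$, the differentials $da_{\sigma_1},\dots,da_{\sigma_r}$ are linearly independent in $\Omega$ for one (equivalently, every) basis $\sigma_1,\dots,\sigma_r$ of $E$.
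\end{theorem}

\begin{proof}
By Theorem~\ref{main} we may assume $Q\neq1$, so that $p$ is an odd prime. Write $a_i=a_{\sigma_i}$. By \cite[Theorem 26.5]{M}, the $d\bar a_i$ span a subspace of $\Omega_{k/\mathbb Z}$ of dimension $r-\delta(E)$. If $\mathfrak a=\m$, then (II) is excluded, and the assertion follows from Theorem~\ref{main} and Lemma~\ref{twisted}(4).

It remains to treat the case $H=G$, $\m=\pi O$. By Proposition~\ref{reduction}, it is enough to show, for any $E$ and any basis of $E$, that $C=C_E$ is semihereditary if and only if the $da_i$ are independent.

First we show that $p\in\m^2$. Take $\sigma\in P$ of order $p$ and put $\Delta=\sigma-1$, so that $\Delta(y)\in y\m$ for all $y\in K$. Choose $y$ with $u=\Delta(y)\neq0$. Expanding $((1+\Delta)^p-1)(y)=0$ gives
$$pu+\sum_{i=2}^{p-1}\binom pi\Delta^{i-1}(u)=-\Delta^{p-1}(u).$$
The left side lies in $pu(1+\m)$ and the right side in $u\m^{p-1}$. Hence $p\in\m^{p-1}\subseteq\m^2$.

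So $O/\m^2$ is an $\mathbb F_p$-algebra. As $k$ is separable over $\mathbb F_p$, the sequence
\begin{equation}\label{conormal}
0\longrightarrow\m/\m^2\xrightarrow{\ d\ }\Omega\longrightarrow\Omega_{k/\mathbb Z}\longrightarrow0
\end{equation}
is exact \cite[Theorems 25.2 and 26.9]{M}. Its first term has dimension one. Thus the $da_i$ are independent if $\delta(E)=0$ and dependent if $\delta(E)\geq2$, in agreement with Proposition~\ref{eisenstein}.

Let $\delta(E)=1$, use the notation of \eqref{theta}, and put $t=a_r-\sum_\alpha c_\alpha^pa^\alpha\in\m$. Then $dt=da_r-\sum_\alpha\bar c_\alpha^{\,p}\,d(a^\alpha)$, and each $d(a^\alpha)$ is a linear combination of $da_1,\dots,da_{r-1}$. The latter are independent modulo $\m/\m^2$. By \eqref{conormal}, $da_1,\dots,da_r$ are independent if and only if $t\notin\m^2$.

Now consider the $\mathbb F_p$-algebra $R=C/\pi^2C$. Its commutators lie in $\pi R$, because $k*E$ is commutative. The element $\pi$ is central in $R$, because $\sigma(\pi)\equiv\pi\pmod{\m^2}$ for $\sigma\in P$. So $\pi R$ is a central ideal of square zero. Let $u,w\in R$. By Jacobson's formula, $(u+w)^p-u^p-w^p$ is a linear combination of Lie monomials of degree $p\geq3$, and these vanish in $R$. With $\gamma=wu-uw$, induction gives $(uw)^n=u^nw^n+\binom n2\gamma u^{n-1}w^{n-1}$, so $(uw)^p=u^pw^p$. Thus the $p$-th power map is a ring endomorphism of $R$, and
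$$z^p\equiv t\pmod{\pi^2C}.$$
Therefore $z^p\in\pi U(C)$ if and only if $t\notin\m^2$. Proposition~\ref{eisenstein} completes the proof.
\end{proof}

We collect some consequences. Part (1) contains the criteria of \cite{K1,K2} and the tame criterion of \cite{K3}. Part (4) was conjectured, for subgroups of a decomposition group, after \cite[Proposition 2.12]{K3}. Part (5) answers the first question in \cite[Remark 2.11]{K3}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $P\cap H_M=1$, then $A_f$ is semihereditary if and only if $(*)$ holds.
\item If $J(V)$ is not principal, then $A_f$ is semihereditary if and only if $H=G$ and $\delta(Z)=0$.
\item Suppose $k$ is perfect and $Q\neq1$. Then $A_f$ is semihereditary if and only if $J(V)$ is principal, $H=G$, the group $P$ has a unique subgroup $\langle\sigma\rangle$ of order $p$, and $a_\sigma$ is not a $p$-th power modulo $\m^2$.
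\item If $A_f$ is semihereditary, so is $\bigoplus_{\sigma\in X}Sx_\sigma$ for every subgroup $X$ of $G$.
\item If $A_f$ is semihereditary, then for every maximal ideal $M$ the preorder on $G$ defined by $\sigma\leq_M\tau\iff f(\sigma,\sigma^{-1}\tau)\notin M$ is total.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) are immediate from Theorem~\ref{main}; in (2), condition $(*)$ means $H=G$.

(3) Here $\delta(E)$ is the rank of $E$. So (I) fails, and the conditions on $\delta$ in (II) say that $Z=\langle\sigma\rangle$ is the only subgroup of order $p$. Assume this, with $H=G$ and $\m=\pi O$. Then $z=x_\sigma-c$, where $c^p\equiv a_\sigma\pmod\m$, and the class of $c^p$ modulo $\m^2$ does not depend on the choice of $c$. Every element of $O$ is a $p$-th power plus an element of $\m$, and $\sigma$ fixes both modulo $\m^2$. Hence $C_Z/\pi^2C_Z$ is commutative. Expanding $a_\sigma=(z+c)^p$ gives $z^p\equiv a_\sigma-c^p$ modulo $\pi J(C_Z)$. Now use Proposition~\ref{eisenstein}.

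(4) Let $B=\bigoplus_{\sigma\in X}Sx_\sigma$. Its finitely generated one-sided ideals are free over $S$, hence finitely presented over $B$. So it suffices to treat the localizations $B'$ of $B$ at the maximal ideals of its centre $S\cap K^X$. Such a $B'$ is an order of our type for $K/K^X$, and it inherits $(*)$. Choose $M$ over the given maximal ideal; its ramification group over $K^X$ is $P\cap X$. If $A_f$ satisfies (I), then $k*(Q\cap X)$ is a field, and Proposition~\ref{sufficient} applies to $B'$. Otherwise $H=G$, and we apply Proposition~\ref{reduction} first to $A_f$ and then to $B'$.

(5) With $\rho=\sigma^{-1}\tau$, the cocycle identity gives
$$f(\sigma,\sigma^{-1}\tau)f(\tau,\tau^{-1}\sigma)=\sigma(f(\rho,\rho^{-1})).$$
By Proposition~\ref{necessary} the right side is not in $M^2$, so one factor on the left is not in $M$. (This deduction from $(*)$ is \cite[Proposition 2.10]{K3}.)
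\end{proof}

We close with examples illustrating the clauses of the two theorems.

\begin{example}[Case (I) with defect]
Let $F=\bigcup_n\mathbb F_p(u)((t^{1/p^n}))$ with the $t$-adic valuation, and let $K=F(\xi)$ with $\xi^p-\xi=1/t$. This is Abhyankar's immediate extension of degree $p$, so $G=P=\langle\sigma\rangle$ and $k=\mathbb F_p(u)$. For the cyclic cocycle with $x_\sigma^p=u$ we have $\delta(Z)=0$. Hence $A_f$ is semihereditary.
\end{example}

\begin{example}[Case (II), and the role of $H=G$]
Let $F=\mathbb Q_2((t))$ and $V=\mathbb Z_2+t\mathbb Q_2[[t]]$, a valuation ring of rank two. Take $K=F(\sqrt t)$. Then $G=P=\langle\sigma\rangle$, $k=\mathbb F_2$ and $\m=2O$. Let $f(\sigma,\sigma)=-1$. Since $-1$ is not a square modulo $4O$, the order $A_f$ is semihereditary by Corollary~\ref{cor}(3). Yet $k$ is perfect, the ramification is wild, and $\bar A=\mathbb F_2[G]$ is not semisimple.

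Now take $K=F(\sqrt t,\sqrt5)$ and $G=\langle\sigma,\tau\rangle$, where $\sigma$ fixes $\sqrt5$ and $\tau$ fixes $\sqrt t$. Define $f$ by $x_\sigma^2=-1$, $x_\tau^2=2$ and $x_\sigma x_\tau=x_\tau x_\sigma=x_{\sigma\tau}$. Then $(*)$ holds, $Q=P=\langle\sigma\rangle$, and $C_P$ is semihereditary as before. But $H\neq G$ and $\delta(Z)=1$, so $A_f$ is not semihereditary.
\end{example}

\begin{example}[Theorem~\ref{diff} fails for $p=2$]
Let $V=\mathbb F_2(u)[[\pi]]$ and $K=F(\xi)$ with $\xi^2+\pi\xi+u=0$. Then $S=V[\xi]$ is a DVR with $k=\mathbb F_2(\sqrt u)$, and $G=P=\langle\sigma\rangle$ with $\sigma(\xi)=\xi+\pi$. Let $f(\sigma,\sigma)=a$, where $a\in V$ and $a\equiv u\pmod\pi$. Then $\delta(Z)=1$, and $z=x_\sigma-\xi$ satisfies $z^2=(a-u)+\pi z$. So $A_f$ is hereditary if and only if $a\not\equiv u\pmod{\pi^2}$. For $a=u$ it is not hereditary, although $da=d(\xi^2+\pi\xi)=\bar\xi\,d\pi\neq0$ in $\Omega$.
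\end{example}

\begin{thebibliography}{HLS}

\bibitem[AG]{AG} E. Aljadeff and Y. Ginosar, \textit{Induction from elementary abelian subgroups}, J. Algebra \textbf{179} (1996), 599--606.

\bibitem[AR]{AR} E. Aljadeff and D. J. S. Robinson, \textit{Semisimple algebras, Galois actions and group cohomology}, J. Pure Appl. Algebra \textbf{94} (1994), 1--15.

\bibitem[BGL]{BGL} A. Braun, Y. Ginosar and A. Levy, \textit{Hereditary and maximal crossed product orders}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2733--2742.

\bibitem[C]{C} L. G. Chouinard, \textit{Projectivity and relative projectivity over group rings}, J. Pure Appl. Algebra \textbf{7} (1976), 287--302.

\bibitem[E]{E} O. Endler, \textit{Valuation Theory}, Springer, 1972.

\bibitem[G]{G} Y. Ginosar, \textit{Maximal crossed product orders over discrete valuation rings}, Comm. Algebra \textbf{36} (2008), 53--62.

\bibitem[H]{H} D. E. Haile, \textit{Crossed-products orders over discrete valuation rings}, J. Algebra \textbf{105} (1987), 116--148.

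\bibitem[HLS]{HLS} D. E. Haile, R. G. Larson and M. E. Sweedler, \textit{A new invariant for $\mathbb C$ over $\mathbb R$: almost invertible cohomology theory and the classification of idempotent cohomology classes and algebras by partially ordered sets with a Galois group action}, Amer. J. Math. \textbf{105} (1983), 689--814.

\bibitem[Ha]{Ha} M. Harada, \textit{Some criteria for hereditarity of crossed products}, Osaka J. Math. \textbf{1} (1964), 69--80.

\bibitem[K1]{K1} J. S. Kauta, \textit{On a class of hereditary crossed-product orders}, arXiv:1210.1065.

\bibitem[K2]{K2} J. S. Kauta, \textit{On a class of semihereditary crossed-product orders}, arXiv:1406.7063.

\bibitem[K3]{K3} J. S. Kauta, \textit{Weak crossed-product orders over valuation rings}, J. Algebra \textbf{402} (2014), 319--350. Numbering as in arXiv:1406.7065.

\bibitem[M]{M} H. Matsumura, \textit{Commutative Ring Theory}, Cambridge University Press, 1986.

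\bibitem[W1]{W1} S. Williamson, \textit{Crossed products and hereditary orders}, Nagoya Math. J. \textbf{23} (1963), 103--120.

\bibitem[W2]{W2} S. Williamson, \textit{$\Pi$-principal hereditary orders}, Nagoya Math. J. \textbf{32} (1968).

\bibitem[Wi]{Wi} C. J. Wilson, \textit{Hereditary crossed product orders over discrete valuation rings}, J. Algebra \textbf{371} (2012).

\end{thebibliography}

\end{document}
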